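\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\holr}{\mathrm{Hol}^{\mathrm{reg}}}
\newcommand{\PaB}{\mathrm{PaB}}
\DeclareMathOperator{\rot}{rot}

\title{Explicit Generalized Pentagon Equations and Their Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alekseev, Naef and Ren showed that the regularized holonomy of the Knizhnik--Zamolodchikov (KZ) connection along an immersed path satisfies a generalized pentagon equation. Each self-intersection of the path contributes a factor, which they determined only to leading order.

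We compute these factors to all orders, and we prove the resulting equation for every Drinfeld associator and for closed paths as well. It comes from an identity between braids which holds in any genus. We also prove the converse. On the plane with $n$ marked points, the solutions are exactly the gauge transforms of the holonomies defined by associators, and $\binom n2$ of the equations imply all the others. In higher genus, the equations characterize the maps of operad modules which underlie Gonzalez--Drinfeld associators.
\end{abstract}

\section{Introduction}

Let $\K$ be a field of characteristic zero. For a finite set $A$, the (degree completed) Drinfeld--Kohno Lie algebra $\ft_A$ has generators $t_{ab}=t_{ba}$ and relations
\[
[t_{ab},t_{cd}]=0,\qquad [t_{ab}+t_{ac},t_{bc}]=0
\]
for distinct $a,b,c,d\in A$. A \emph{Drinfeld associator} \cite{Dr} is a group-like series $\Phi(x,y)=1+\frac1{24}[x,y]+\dots$ which satisfies the pentagon equation
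\begin{equation}\label{eq:drinfeld}
\Phi(t_{23},t_{34})\Phi(t_{12}+t_{13},t_{24}+t_{34})\Phi(t_{12},t_{23})
=\Phi(t_{12},t_{23}+t_{24})\Phi(t_{13}+t_{23},t_{34}).
\end{equation}
By Furusho's theorem \cite{Fu}, it then satisfies the hexagon equations for the braiding $e^{t_{12}/2}$. The first example is the regularized holonomy $\Phi_{\rm KZ}$ of the KZ connection along $[0,1]$.

Alekseev, Naef and Ren \cite[Theorem 1.2]{ANR} extended \eqref{eq:drinfeld} to KZ holonomies along immersed paths between two punctures of $\Sigma=\C\setminus\{z_1,\dots,z_n\}$. Their equation involves two moving points $z,w$ and contains a factor $C_l^{-1}e^{-\varepsilon_l t_{zw}}C_l$ for each self-intersection. They computed $C_l$ modulo $t_{zw}$, which suffices for the applications in \cite{ANR2}. Following a remark of Bar-Natan, they proposed to derive the equation from an equality of braids and to find the $C_l$ explicitly. We carry out this proposal, and we then determine all solutions of the equations.

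To state the results, let $\ft^f_A$ be obtained from $\ft_A$ by adding central generators $\theta_a$, $a\in A$, of degree one. Replacing the indices $a$ by pairwise disjoint finite sets $S_a$ defines a \emph{substitution} homomorphism,
\[
t_{ab}\mapsto t_{S_aS_b}:=\sum_{a'\in S_a,\,b'\in S_b}t_{a'b'},\qquad
\theta_a\mapsto\sum_{a'\in S_a}\theta_{a'}+\sum_{\{a',a''\}\subset S_a}t_{a'a''}.
\]
Its image commutes with each $\ft^f_{S_a}$; we call this property \emph{locality}. The choice $S_a=\emptyset$ deletes the index $a$. The kernel of the deletion of $z$ from $\ft^f_{\{1,\dots,n,z\}}$ is $\ff_n\oplus\K\theta_z$, where $\ff_n$ is freely generated by $t_{1z},\dots,t_{nz}$.

Let $n\ge2$, and fix tangential base points $(z_k,v_k)$. They are arbitrary if $\K=\C$, and otherwise we take $z_k=k$, $v_k=1$. Let $\Pi$ be the groupoid of paths in $\Sigma$ between them, composed from right to left, and let $\ell_k$ be the small counterclockwise loop around $z_k$. A \emph{holonomy map} is a functor
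\[
H\colon\Pi\to\exp(\ff_n\oplus\K\theta_z),\quad \delta\mapsto H^\delta,\qquad\text{with } H^{\ell_k}=e^{t_{kz}}.
\]
The KZ connection $A_z=\frac1{2\pi\ii}\sum_k t_{kz}\,d\log(z-z_k)$ gives the example
\[
H_{\rm KZ}^\delta=\holr(A_z,\delta)\,|v_j/v_i|^{\theta_z/2\pi\ii}\qquad(\delta\colon i\to j).
\]
An element $G\in\exp\ft^f_n$ acts on holonomy maps by the \emph{gauge transformation}
\[
(H\cdot G)^\delta=(G^{jz})^{-1}H^\delta\,G^{iz},
\]
where $G^{kz}$ is obtained by the substitution $k\to\{k,z\}$.

Let $\gamma$ be a generic path from $z_i$ to $z_j$, possibly with $i=j$ (see Section \ref{sub:paths}), and let $\rot(\gamma)$ be its rotation number. We label its double points $\gamma(t_l)=\gamma(s_l)$, $t_l<s_l$, so that $s_1<\dots<s_m$. Let $\varepsilon_l$ be the sign of the frame $(\dot\gamma(t_l),\dot\gamma(s_l))$, and put
\[
\gamma_l=\gamma_{[s_l,1]}\gamma_{[0,t_l]},\qquad p(l)=\#\{k: s_k<t_l\}<l.
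\]
Thus $\gamma_l$ is $\gamma$ with one loop cut off. For $\delta\colon i\to j$, we obtain $H^\delta_{zw}$ from $H^\delta$ by the substitution $z\to\{z,w\}$. Likewise, $H^\delta_z$ is obtained by $j\to\{j,w\}$, and $H^\delta_w$ by $z\to\{w\}$, $i\to\{i,z\}$. The \emph{generalized pentagon equation} for $\gamma$ is
\begin{equation}\label{eq:P}
\Phi(t_{zw},t_{wj})\,H^\gamma_{zw}\,e^{\rot(\gamma)t_{zw}}\,\Phi(t_{iz},t_{zw})
=H^\gamma_z\,B\,X_m\cdots X_1\,H^\gamma_w .
\end{equation}
Here $B=1$ if $i\ne j$, and $B=\Phi(t_{zw},t_{wi})e^{t_{zw}/2}\Phi(t_{iz},t_{zw})$ if $i=j$. The factors $X_l$ are given by the finite recursion
\begin{equation}\label{eq:C}
\begin{aligned}
X_l&=C_l^{-1}e^{-\varepsilon_lt_{zw}}C_l,\\
C_l&=\Phi(t_{iz},t_{zw})\,(H^\gamma_w)^{-1}\,(X_{p(l)}\cdots X_1)^{-1}\,H^\gamma_w\,(H_w^{\gamma_l})^{-1}.
\end{aligned}
\end{equation}
In particular, $C_l=\Phi(t_{iz},t_{zw})(H_w^{\gamma_l})^{-1}$ when $p(l)=0$. For $H_{\rm KZ}$, the factors containing $\theta_z,\theta_w$ cancel and leave the term $|v_j/v_i|^{t_{zw}/2\pi\ii}$ of \cite{ANR}.

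Every associator $\Phi$ defines a holonomy map $H_\Phi$ (see Section \ref{sub:assoc}). Our first result is as follows.

\begin{Th}\label{th:main}
Equation \eqref{eq:P}, with the factors \eqref{eq:C}, holds for all generic paths in the following cases:
\begin{enumerate}[(1)]
\item $\Phi$ is any Drinfeld associator and $H=H_\Phi\cdot G$ with $G\in\exp\ft^f_n$;
\item $\Phi=\Phi_{\rm KZ}$ and $H=H_{\rm KZ}$, for any position of the tangential base points.
\end{enumerate}
\end{Th}

The second result says that there are no other solutions.

\begin{Th}\label{th:converse}
Let $\Phi(x,y)$ be any group-like series, and let $H$ be a holonomy map. The following are equivalent:
\begin{enumerate}[(a)]
\item Equation \eqref{eq:P} holds for all generic paths.
\item $\Phi=1+\frac1{24}[x,y]+\dots$, and for each pair of distinct marked points equation \eqref{eq:P} holds for at least one generic path joining them.
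\item $\Phi$ is a Drinfeld associator, and $H=H_\Phi\cdot G$ for some $G\in\exp\ft^f_n$.
\end{enumerate}
The element $G$ is unique modulo $\exp(\K\Omega)$, where $\Omega=\sum_k\theta_k+\sum_{k<l}t_{kl}$.
\end{Th}

Hence the solutions with a given associator form a torsor over $\exp(\ft^f_n/\K\Omega)$. Since embedded paths may be used in (b), the equation with unspecified $C_l$ already implies the explicit one. The number $\binom n2$ in (b) cannot be lowered (Remark \ref{rem:sharp}).

Theorem \ref{th:main} rests on an identity between two-strand braids, valid in any genus (Theorem \ref{th:braid}). Together with the obvious relations, these identities present the two-strand braid groupoid (Theorem \ref{th:complete}). This yields the equation and its converse in higher genus (Theorem \ref{th:genus}), where the role of $H_\Phi\cdot G$ is played by maps of operad modules. In higher genus we do not parametrize the set of solutions.

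The closest earlier work besides \cite{ANR} is that of Massuyeau \cite{Mas}. He considers the braid which compares a doubled loop with the successive motions of its two strands, and recovers Turaev's self-intersection map from a Fox derivative of it; see also \cite{BDHLS,T1}. Theorem \ref{th:braid} computes that braid itself. Its proof uses the triangle of \cite{Dr,ANR} with a different system of cuts, and the recursion resembles the computation of a longitude in a Wirtinger presentation. The construction of $H_\Phi$ from parenthesized braids follows \cite{AET,Mas}. Presentations in terms of fixed generators are known for surface braid groups \cite{Bel} and for the corresponding operad modules \cite{Gon}.

The paper is organized as follows. Section \ref{sec:braids} treats the braid identity. Section \ref{sec:proof} contains the proof of Theorem \ref{th:main}(1). In Section \ref{sec:converse} we prove Theorem \ref{th:converse} and apply it to KZ holonomies. Section \ref{sec:genus} deals with higher genus.

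\section{The braid identity}\label{sec:braids}

In this Section, $S$ is the plane or a closed connected oriented surface, and $\Sigma=S\setminus\{z_1,\dots,z_n\}$ with $n\ge1$.

\subsection{Paths and braids}\label{sub:paths}

Choose disjoint coordinate discs $D_k$ centered at $z_k$, and let $R_k\subset D_k\setminus\{z_k\}$ be the radius in the direction $v_k$. Morphisms $i\to j$ of $\Pi$ are homotopy classes of paths in $\Sigma$ from $R_i$ to $R_j$.

A \emph{generic path} is an immersion $\gamma\colon[0,1]\to S$ which leaves $z_i$ along $R_i$, arrives at $z_j$ along $R_j$, and lies in $\Sigma$ in between. Its only multiple points in $\Sigma$ are finitely many transverse double points. If $i=j$, we require instead that $\gamma$ arrive along a radius obtained by turning $R_i$ slightly counterclockwise. This radius is turned back to $R_i$ when we regard $\gamma$ as a morphism or compute $\rot(\gamma)$. After shrinking the discs, we may assume that $\gamma$ meets them only in its first and last radial segments. Every morphism of $\Pi$ is represented by a generic path.

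Let $\Pi_2$ be the fundamental groupoid of the space of pairs $(z,w)$ of distinct points of $\Sigma$. Its objects are the components, all contractible, of the set of pairs lying on $\bigcup_k R_k$. There is one object for $z\in R_a$, $w\in R_b$ with $a\ne b$. For each $k$ there are two more, $(kzw)$ and $(kwz)$, where the points are listed by increasing distance from $z_k$. We use the following morphisms.
\begin{itemize}
\item For $\delta\in\Pi$, in the braid $\delta^k_w$ the point $w$ runs along $\delta$, while $z$ stays on $R_k$, closer to $z_k$ than $w$ ever comes. Exchanging the roles of $z$ and $w$ gives $\delta^k_z$.
\item The braids $\sigma_k\colon(kzw)\to(kwz)$ and $\sigma'_k\colon(kwz)\to(kzw)$ are the counterclockwise half-turns of the pair. The full twist is $\mu_k=\sigma_k'\sigma_k$.
\item For a generic path $\gamma$, in the braid $\gamma_{zw}\colon(izw)\to(jwz)$ both points run along $\gamma$, with $w$ slightly ahead of $z$.
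\end{itemize}

\subsection{Self-intersection points}

We keep the notation $t_l,s_l,\varepsilon_l,\gamma_l,p(l)$ of the Introduction.

\begin{Th}\label{th:braid}
For a generic path $\gamma$ from $z_i$ to $z_j$, define loops at $(izw)$ by $N_0=1$ and
\begin{equation}\label{eq:N}
N_l=U_l\,\mu_i^{-\varepsilon_l}\,U_l^{-1}N_{l-1},\qquad U_l=(\gamma^{-1}\gamma_l)^i_w\,N_{p(l)}.
\end{equation}
Put $b=1$ if $i\neq j$, and $b=\sigma_i$ if $i=j$. Then
\begin{equation}\label{eq:braid}
\gamma_{zw}=\gamma^j_z\;b\;\gamma^i_w\,N_m .
\end{equation}
\end{Th}

\begin{proof}
For small $\eta>0$, consider the triangle $\{\eta\le t,\ t+\eta\le s\le1-\eta\}$ with the interior points $(t_l,s_l)$ removed. The map $(t,s)\mapsto(\gamma(t),\gamma(s))$ sends it to the configuration space. The diagonal side gives $\gamma_{zw}$. The left side followed by the top side gives $\gamma^j_z\,b\,\gamma^i_w$. Indeed, if $i=j$, then near the corner $(\eta,1-\eta)$ the point $w$ moves inwards on the turned radius and $z$ moves outwards on $R_i$, and this motion is $\sigma_i$.

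For $u\notin\{s_1,\dots,s_m\}$, consider the images of three segments:
\begin{align*}
W(u)&\colon\ (\eta,2\eta)\to(\eta,u),\\
V(u)&\colon\ (\eta,u)\to(u-\eta,u),\\
M(u)&\colon\ (\eta,2\eta)\to(u-\eta,u).
\end{align*}
The path $W(u)$ is also defined for $u=s_l$. The loop $W(u)^{-1}V(u)^{-1}M(u)$ is the counterclockwise boundary of the part of the triangle below height $u$. Its class depends only on the number $l$ of indices $k$ with $s_k<u$; call it $N_l$. Then $N_0=1$, and $u=1-\eta$ gives \eqref{eq:braid}. It remains to prove \eqref{eq:N}.

The loop $N_lN_{l-1}^{-1}$ bounds a horizontal strip containing only the puncture $(t_l,s_l)$. So it is the lasso which goes up to $(\eta,s_l)$, then right to $(t_l-\eta,s_l)$, circles the puncture counterclockwise, and returns. In a chart around the double point, the differential of $(t,s)\mapsto\gamma(s)-\gamma(t)$ has columns $-\dot\gamma(t_l)$ and $\dot\gamma(s_l)$. Its determinant has sign $-\varepsilon_l$. Hence the small circle maps to $\nu^{-\varepsilon_l}$, where $\nu$ is the full twist of the two nearby points.

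Since $\gamma(s_l)=\gamma(t_l)$, the horizontal part of the lasso has the same image as the segment from $(\eta,t_l)$ to $(t_l-\eta,t_l)$, namely $V(t_l)$. Note that $t_l$ is none of the $s_k$, because there are no triple points. Thus
\[
N_lN_{l-1}^{-1}=W(s_l)^{-1}V(t_l)^{-1}\,\nu^{-\varepsilon_l}\,V(t_l)W(s_l).
\]
By the definition of $N_{p(l)}$, we have $V(t_l)^{-1}=W(t_l)N_{p(l)}M(t_l)^{-1}$. Along $M(t_l)$ the two points stay close to each other, so the twist can be carried along it: $M(t_l)^{-1}\nu M(t_l)=\mu_i$. Finally, only $w$ moves in $W(s_l)^{-1}W(t_l)$, and it runs along $\gamma_{[0,s_l]}^{-1}\gamma_{[0,t_l]}=\gamma^{-1}\gamma_l$. Substituting these three facts gives \eqref{eq:N}.
\end{proof}

\subsection{Completeness of the relations}

For composable generic paths, let $\gamma'\gamma$ denote any generic path obtained by joining them with a clockwise half-turn and applying a regular homotopy. Put $E(\gamma)=\sigma_j^{-1}\gamma_{zw}$. A punctured neighborhood of the diagonal in $\Sigma^2$ is homotopy equivalent to the unit tangent bundle of $\Sigma$. Under this equivalence, $E(\gamma)$ is the tangent lift of $\gamma$ followed by a clockwise half-turn, and $\mu_k$ is the fiber. Therefore
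\begin{equation}\label{eq:E}
E(\gamma)\mu_i=\mu_jE(\gamma),\qquad E(\gamma'\gamma)=E(\gamma')E(\gamma).
\end{equation}

\begin{Th}\label{th:complete}
The groupoid $\Pi_2$ is presented by the generators $\delta^k_z$, $\delta^k_w$, $\sigma_k$, $\sigma'_k$, $\gamma_{zw}$ and the following relations: $\delta^k_z$ and $\delta^k_w$ are functorial in $\delta$, and \eqref{eq:braid} and \eqref{eq:E} hold.
\end{Th}

\begin{proof}
Let $\mathcal P$ be the groupoid so presented, and let $F\subset\mathcal P$ be generated by all $\delta^k_w,\sigma_k,\sigma_k'$. Forgetting $w$ is a fibration of the configuration space over $\Sigma$ \cite{FN}, and $\pi_2(\Sigma)=0$. By van Kampen's theorem, the fundamental groupoid of the fiber over $R_k$ is obtained by freely adjoining $\sigma_k,\sigma'_k$ to the copy $\{\delta^k_w\}$ of $\Pi$. Hence $F$ maps isomorphically onto the groupoid of those braids which become trivial when $w$ is forgotten. It follows that $\mathcal P\to\Pi_2$ is surjective, since the $E(\gamma)$ lift all morphisms of $\Pi$.

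Write \eqref{eq:braid} as $\gamma_{zw}=\gamma^j_zL(\gamma)$ with $L(\gamma)\in F$. Every $\delta^k_z$ is a ratio of two such braids whose paths end at $k$. So $F$ and the $E(\gamma)$ generate $\mathcal P$. If $\gamma$ is trivial in $\Pi$, then $E(\gamma)\in F$. For any $\gamma$, a generic path $\bar\gamma$ representing its inverse therefore gives $E(\gamma)^{-1}\in F\,E(\bar\gamma)$.

We claim that $E(\gamma)^{-1}fE(\gamma)\in F$ for each loop $f\in F$ at $(jzw)$. These loops are generated by $\mu_j$ and the $\beta^j_w$, where $\beta$ is an embedded generic loop at $z_j$. For $\mu_j$, use \eqref{eq:E}. For $\beta$, we have $\beta_{zw}=\beta^j_z\sigma_j\beta^j_w$, so the relation $(\beta\gamma)_{zw}=\beta_{zw}E(\gamma)$ reads
\[
\beta^j_z\gamma^j_zL(\beta\gamma)=\beta^j_z\sigma_j\beta^j_wE(\gamma).
\]
This gives $\beta^j_wE(\gamma)=E(\gamma)L(\gamma)^{-1}L(\beta\gamma)$ and proves the claim.

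By the claim and \eqref{eq:E}, each morphism of $\mathcal P$ lies in $F$ or has the form $fE(\gamma)f'$ with $f,f'\in F$. If it maps to an identity of $\Pi_2$, then forgetting $w$ shows that $\gamma$ is trivial in $\Pi$. So it lies in $F$, and it is an identity.
\end{proof}

\section{Proof of the explicit pentagon equation}\label{sec:proof}

We now return to the plane and prove Theorem \ref{th:main}(1). Until Section \ref{sub:position}, we assume that $z_k=k$ and $v_k=1$.

\subsection{Holonomy maps from associators}\label{sub:assoc}

Let $\PaB(A)$ be the groupoid of parenthesized braids with strands labelled by $A$. For $\beta\in\PaB(A)$ and $\beta'\in\PaB(A')$, let $\beta\circ_a\beta'$ be the result of inserting $\beta'$ into the strand $a$ with the constant framing. We use the following theorem of Drinfeld and Bar-Natan \cite{Dr,BN}; see also \cite[Chapter 10]{Fr}. An associator satisfies $\Phi(x,y)^{-1}=\Phi(y,x)$, and it defines functors $Z_\Phi\colon\PaB(A)\to\exp\ft_A$, natural in $A$. They send $(ab)c\to a(bc)$ to $\Phi(t_{ab},t_{bc})$ and the counterclockwise half-turn to $e^{t_{ab}/2}$, and
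\begin{equation}\label{eq:insertion}
Z_\Phi(\beta\circ_a\beta')=Z_\Phi(\beta)|_{a\to A'}\;Z_\Phi(\beta').
\end{equation}
Here $A'$ may be empty.

Fix a parenthesization of $1\,2\cdots n$. To the object $k$ of $\Pi$ we attach this word with $k$ replaced by $(kz)$. A path $\delta$ becomes a parenthesized braid, and we set
\[
H_\Phi^\delta=Z_\Phi(\delta).
\]
By \eqref{eq:insertion}, this element becomes trivial when $z$ is deleted, and $H_\Phi^{\ell_k}=e^{t_{kz}}$. So $H_\Phi$ is a holonomy map.

Treat the objects of $\Pi_2$ in the same way, using $((kz)w)$ and $((kw)z)$ when both points lie on $R_k$. Then $Z_\Phi$ gives a functor $Z$ on $\Pi_2$. With $H=H_\Phi$, its values are
\begin{equation}\label{eq:values}
\begin{aligned}
Z(\delta^k_w)&=H^\delta|_{z\to\{w\},\,k\to\{k,z\}},\qquad Z(\delta^k_z)=H^\delta|_{k\to\{k,w\}},\\
Z(\sigma_k)&=\Phi(t_{zw},t_{wk})\,e^{t_{zw}/2}\,\Phi(t_{kz},t_{zw}),\\
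Z(\sigma'_k)&=\Phi(t_{zw},t_{zk})\,e^{t_{zw}/2}\,\Phi(t_{kw},t_{zw}),\\
Z(\gamma_{zw})&=\Phi(t_{zw},t_{wj})\,H^\gamma_{zw}\,e^{\rot(\gamma)t_{zw}}\,\Phi(t_{iz},t_{zw}).
\end{aligned}
\end{equation}
The first line holds because these braids arise from $\delta$ by doubling the strand $k$. In the other lines, the outer factors come from the reassociations which bring $z$ and $w$ together. For the last line, note also that $w-z$ points along $\dot\gamma$ during $\gamma_{zw}$. So, between the reassociations, $\gamma_{zw}$ is the braid $\gamma$ with $2\rot(\gamma)$ half-turns inserted into its moving strand.

\begin{Lemma}\label{lem:image}
Under the assignment \eqref{eq:values}, the relation \eqref{eq:braid} becomes equation \eqref{eq:P} with the factors \eqref{eq:C}.
\end{Lemma}

\begin{proof}
We have $Z(b)=B$ and $Z(\mu_i)=\Phi(t_{iz},t_{zw})^{-1}e^{t_{zw}}\Phi(t_{iz},t_{zw})$. Put $X_l=Z\big(\gamma^i_wN_lN_{l-1}^{-1}(\gamma^i_w)^{-1}\big)$. Then $Z(N_l)=(H^\gamma_w)^{-1}X_l\cdots X_1H^\gamma_w$, which turns \eqref{eq:braid} into \eqref{eq:P}. By \eqref{eq:N}, $X_l$ is the conjugate of $Z(\mu_i)^{-\varepsilon_l}$ by $H_w^{\gamma_l}Z(N_{p(l)})$. This is \eqref{eq:C}.
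\end{proof}

Theorem \ref{th:braid} now gives \eqref{eq:P} for $H_\Phi$.

\subsection{Gauge transformations}

Let $G\in\exp\ft^f_n$. For an object $x$ of $\Pi_2$ with $z\in R_a$ and $w\in R_b$, let $G_x$ be obtained from $G$ by adding $z$ to the index $a$ and $w$ to the index $b$. For $\beta\colon x\to y$ put $Z^G(\beta)=G_y^{-1}Z(\beta)G_x$. This is again a functor. When $a=b$, the element $G_x$ commutes with $\ft_{\{a,z,w\}}$ by locality. It follows that the values of $Z^G$ are given by \eqref{eq:values} with $H=H_\Phi\cdot G$. Lemma \ref{lem:image} proves Theorem \ref{th:main}(1).

\subsection{Base points and rotation number}\label{sub:position}

Let $\K=\C$, and let the $(z_k,v_k)$ be arbitrary. Choose an orientation preserving diffeomorphism $f$ of $\C$ which equals $k+(z-z_k)/v_k$ near each $z_k$. It preserves all the data in \eqref{eq:P} except the rotation number. Since $|\partial f|>|\bar\partial f|$, there is a continuous branch of $\arg\partial f$ on $\C$. Denote its value at $z_k$ by $2\pi a_k$. The quotient $df(v)/(\partial f\cdot v)$ has positive real part and equals $1$ near the marked points, so
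\[
\rot(f\gamma)=\rot(\gamma)+a_j-a_i.
\]
Hence $H$ satisfies \eqref{eq:P} for $\gamma$ if and only if $\widetilde H^{f\delta}:=H^\delta e^{(a_i-a_j)\theta_z}$ satisfies it for $f\gamma$. This correspondence commutes with gauge transformations. We use it to define $H_\Phi$ in general, and it reduces Theorems \ref{th:main}(1) and \ref{th:converse} to the case $z_k=k$, $v_k=1$.

\begin{Rem}
Let $h_k$ and $c$ be the coefficients of $t_{kz}$ and $\theta_z$ in $H^\gamma$. The coefficient of $t_{zw}$ in \eqref{eq:P} gives a formula of Whitney type,
\begin{equation}\label{eq:whitney}
\rot(\gamma)+c=h_i+h_j-\sum_l\varepsilon_l,
\end{equation}
with $\frac12$ added on the right if $i=j$. For $H_\Phi$ in the standard position, $c=0$ and $2h_k$ is the signed number of crossings of the strands $z$ and $k$. This is a combinatorial expression for the rotation number, as requested in \cite{ANR}.
\end{Rem}

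\section{The converse}\label{sec:converse}

This Section contains the proof of Theorem \ref{th:converse}. We first solve the linearized equation and then argue by induction on the degree.

\subsection{The linearized equation}

For disjoint finite sets $\mathbf A=(A_1,\dots,A_n)$ and $P$, we write $\xi(\mathbf A)$ and $h(\mathbf A;P)$ for the substitutions $k\to A_k$, $z\to P$. The tuple $\mathbf A+_kP$ is obtained by replacing $A_k$ with $A_k\cup P$.

\begin{Lemma}\label{lem:linear}
Let $h_{ij}\in\ff_n\oplus\K\theta_z$ be homogeneous of degree $d$, with $h_{ij}+h_{jk}=h_{ik}$. Suppose that for all $i\neq j$ and all disjoint $\mathbf A,P,Q$,
\begin{equation}\label{eq:lin}
h_{ij}(\mathbf A;P\cup Q)=h_{ij}(\mathbf A+_jQ;P)+h_{ij}(\mathbf A+_iP;Q).
\end{equation}
Then $h_{ij}=\xi^{iz}-\xi^{jz}$ for some $\xi\in\ft^f_n$ of degree $d$.
\end{Lemma}

\begin{proof}
The argument is a form of the usual contraction by an extra degeneracy. Every family $\xi^{iz}-\xi^{jz}$ satisfies the hypotheses, so we may subtract such families. Suppose that $h_{ab}=0$ for $a,b\le k$, which is automatic for $k=1$. We will achieve the same for $k+1$.

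The element $h=h_{a,k+1}$ does not depend on $a\le k$. Comparing the equations \eqref{eq:lin} for different $a\le k$, we see that $h(\mathbf A+_aP;Q)$ does not depend on $a\le k$ either. With $I=A_1\cup\dots\cup A_k$, this gives
\[
h(\mathbf A;Q)=h(I,\emptyset,\dots,\emptyset,A_{k+1},\dots,A_n;Q).
\]
Define $\xi\in\ft^f_n$ by
\[
\xi(\mathbf A)=h(\emptyset,\dots,\emptyset,A_{k+1},\dots,A_n;I).
\]
Then $\xi^{az}=\xi^{1z}$ for $a\le k$. Apply \eqref{eq:lin} with $i=1$, $j=k+1$, with the first $k$ sets empty, and with $P=I$. The result is
\[
\xi(\mathbf A+_1Q)=\xi(\mathbf A+_{k+1}Q)+h(\mathbf A;Q),
\]
that is, $h=\xi^{1z}-\xi^{(k+1)z}$. Subtracting the family defined by $\xi$ completes the step.
\end{proof}

Equation \eqref{eq:lin} for $(i,j)$ is equivalent to the one for $(j,i)$, by exchanging $P$ and $Q$.

\subsection{Proof of Theorem \ref{th:converse}}

The implication (c)$\Rightarrow$(a) is Theorem \ref{th:main}(1).

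\medskip\noindent\emph{(a)$\Rightarrow$(b).} Take a path with $i\ne j$. The coefficients of $t_{iz}$ and $t_{wj}$ in \eqref{eq:P} show that $\Phi$ has no linear terms, so $\log\Phi=\kappa[x,y]+\dots$. Next take the embedded generic loop which goes once clockwise around $z_i$. It has $H^\gamma=e^{-t_{iz}}$ and $\rot(\gamma)=-\frac32$. Put $a=t_{iz}$, $b=t_{zw}$, $c=t_{iw}$. As $a+b+c$ commutes with $a,b,c$, equation \eqref{eq:P} reads
\[
e^{a+b+c}\,\Phi(b,c)e^{-b/2}\Phi(a,b)=e^{c}\,\Phi(b,c)e^{b/2}\Phi(a,b)\,e^{a}.
\]
Let $\omega=[a,b]=[b,c]=[c,a]$, and compare the logarithms in degree three. The cubic terms of $\log\Phi$ cancel. The terms linear in $\kappa$ are $0$ on the left and $\kappa[c-a,\omega]$ on the right. The remaining term is the cubic part of $\log(e^ce^{b/2}e^a)$, which is $-\frac1{24}[c-a,\omega]$. Since $[c-a,\omega]\ne0$, we get $\kappa=\frac1{24}$.

\medskip\noindent\emph{(b)$\Rightarrow$(c).} We use two known facts. First, associators exist over $\K$ \cite{Dr}. Second, let $\Phi'$ be an associator, and let $\varphi$ be a homogeneous Lie polynomial of degree $d\geq3$ satisfying the linearization of \eqref{eq:drinfeld}. Then some associator equals $\Phi'+\varphi$ up to terms of degree $>d$. Indeed, $\varphi\in\mathfrak{grt}_1$ by \cite[Theorem 3]{Fu} (see also \cite{BD}), and the group $\mathrm{GRT}_1$ acts on associators \cite[\S5]{Dr}.

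Suppose that an associator $\Phi'$ and a holonomy map $H'=H_{\Phi'}\cdot G$ agree with $\Phi$ and $H$ in degrees $<d$. For $d=1$, any choice will do. Let $\varphi$ and $h^\delta$ be the degree $d$ parts of $\Phi-\Phi'$ and $H^\delta-H'^\delta$. They are Lie elements. The map $\delta\mapsto h^\delta$ is additive and vanishes on the $\ell_k$, whose conjugates generate the fundamental group. So $h^\delta=h_{ij}$ depends only on the end points, and $h_{ij}+h_{jk}=h_{ik}$.

Both pairs satisfy \eqref{eq:P} for the paths given in (b). By induction on $l$, their elements $C_l$ agree in degrees $<d$, and hence their factors $X_l$ agree in degrees $\le d$. Subtracting the two equations in degree $d$, we obtain
\begin{multline}\label{eq:linphi}
\varphi(t_{PQ},t_{QA_j})+h_{ij}(\mathbf A;P\cup Q)+\varphi(t_{A_iP},t_{PQ})\\
=h_{ij}(\mathbf A+_jQ;P)+h_{ij}(\mathbf A+_iP;Q).
\end{multline}

If $d\le2$, then $\varphi=0$ by the normalization of $\Phi$. Let $d\ge3$. Take $A_i=I$, $A_j=J$ and all other $A_k$ empty, and write $h(I,J;P)$ for the resulting value of $h_{ij}$. It is a Lie polynomial of degree $d$ in $t_{IP}$ and $t_{JP}$, so it vanishes for $I=\emptyset$. Setting $I=\emptyset$ in \eqref{eq:linphi} thus gives $h(P,J;Q)=\varphi(t_{PQ},t_{QJ})$. With this value of $h$, equation \eqref{eq:linphi} is the linearization of \eqref{eq:drinfeld} for $\varphi$. We may therefore replace $\Phi'$ by an associator which agrees with $\Phi$ in degrees $\le d$. This does not change $H'$ in degrees $<d$.

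So we may assume that $\varphi=0$. Then \eqref{eq:linphi} is \eqref{eq:lin}, and Lemma \ref{lem:linear} gives $h_{ij}=\xi^{iz}-\xi^{jz}$. After replacing $G$ by $Ge^\xi$, the two pairs agree in degrees $\le d$. In the limit $d\to\infty$ we obtain (c).

\medskip\noindent\emph{Uniqueness of $G$.} The element $\Omega^{kz}$ is central and independent of $k$, so $\exp(\K\Omega)$ acts trivially. Conversely, suppose that $G\neq1$ fixes a holonomy map, and let $\xi$ be the lowest term of $\log G$. Then $\xi^{iz}=\xi^{jz}$ for all $i,j$. Hence
\[
\xi(\mathbf A)=\xi(A_1\cup\dots\cup A_n,\emptyset,\dots,\emptyset),
\]
and $\xi$ comes by substitution from $\ft^f_1=\K\theta_1$. This means that $\xi\in\K\Omega$. The element $Ge^{-\xi}$ fixes the same holonomy map and has no term of degree one, so by the same argument it is trivial. \qed

\begin{Rem}\label{rem:sharp}
Condition (b) becomes insufficient if a pair is left out. This is clear for $n=2$. For $n\ge3$, let $\gamma_{ab}$, $a<b$, be the embedded paths through the upper half-plane. Then $\gamma_{bc}\gamma_{ab}=\gamma_{ac}$, and the $\gamma_{k,k+1}$ and $\ell_k$ freely generate $\Pi$. Construct $H_\Phi$ from a parenthesization $1(q\,n)$, and put $G=e^{t_{1n}}$. For $2\le a<b\le n-1$, the element $H_\Phi^{\gamma_{ab}}$ involves only $t_{2z},\dots,t_{n-1,z}$, so it is unchanged by $G$. Define $H$ to be $H_\Phi\cdot G$ on $\gamma_{12}$ and $H_\Phi$ on the other generators. On each $\gamma_{ab}\neq\gamma_{1n}$ it agrees with $H_\Phi$ or with $H_\Phi\cdot G$, so \eqref{eq:P} holds there. For $\gamma_{1n}$, the coefficient $h_n$ has changed by $1$, and \eqref{eq:whitney} fails.
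\end{Rem}

\subsection{KZ holonomies}

For an embedded path between two distinct marked points, \cite[Theorem 1.2]{ANR} states precisely that $(\Phi_{\rm KZ},H_{\rm KZ})$ satisfies \eqref{eq:P} with $m=0$. So this pair satisfies condition (b) of Theorem \ref{th:converse}, and therefore also (a). This proves Theorem \ref{th:main}(2).

\begin{Rem}
Modulo $t_{zw}$, formula \eqref{eq:C} gives $C_l\equiv(H_w^{\gamma_l})^{-1}$. We may multiply $C_l$ on the left by the image of $\holr(A_z,\gamma_{[0,t_l]})$ under $z\to\{z,w\}$, since this does not change $X_l$. Up to a central factor, the result is congruent to
\[
\holr(A_z,\gamma_{[0,t_l]})\,\holr(A_w,\gamma_{[1,s_l]}),
\]
which is the formula of \cite[Theorem 1.3]{ANR}.

The factors in \cite{ANR} are monodromies of lassos along straight cuts from the corner $(0,1)$ to the points $(t_l,s_l)$, whereas our cuts are horizontal. Let $T_l$ be the product, in decreasing order of $k$, of those $X_k$ for which $(t_k,s_k)$ lies inside the triangle with vertices $(0,1)$, $(0,s_l)$, $(t_l,s_l)$. This is the monodromy along the boundary of that triangle. The straight lasso therefore gives $T_lX_lT_l^{-1}$.
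\end{Rem}

\section{Higher genus}\label{sec:genus}

In this last Section, $S$ is closed of genus $g\ge1$, there is one marked point $z_1$, and $\Phi$ is a fixed associator.

\subsection{Module maps}

We follow \cite{Gon}, with the corrections in \cite[\S2]{T1}. Let $\PaB^f_g(A)$ be the groupoid of framed parenthesized braids on $S$, with end points on a diameter of $D_1$. Let $\ft^f_{g,A}$ be the completed framed genus $g$ Drinfeld--Kohno Lie algebra. We need only the following properties. It has substitution homomorphisms, and it receives a compatible homomorphism from $\ft^f_A$, with $\theta_a\mapsto t_{aa}/2$. The $\theta_a$ remain central, and locality holds.

Extend $Z_\Phi$ to framed planar braids by sending a counterclockwise full turn of the framing of $a$ to $e^{\theta_a}$. A \emph{module map over $\Phi$} is a family of functors $Z\colon\PaB^f_g(A)\to\exp\ft^f_{g,A}$, natural in $A$, such that
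\begin{equation}\label{eq:module}
Z(\beta\circ_a\beta')=Z(\beta)|_{a\to A'}\;Z_\Phi(\beta')
\end{equation}
for all framed planar braids $\beta'$. Up to conventions, Gonzalez--Drinfeld associators are the module maps which become isomorphisms after completion. Taniguchi \cite{T2} constructed them in every genus from the framed KZB connection.

Fix a nowhere vanishing vector field on $\Sigma$ which is constant and parallel to $v_1$ on a thin sector around $R_1$. Its index at $z_1$ is $2-2g$. We use it to define $\rot(\gamma)$ and to frame all moving points. A module map $Z$ then gives a homomorphism $H^\delta=Z(\delta)$ on $\pi=\pi_1(\Sigma,R_1)$, where $\delta$ is viewed as a braid at the object $(1z)$.

\begin{Th}\label{th:genus}
The assignment $Z\mapsto H$ is a bijection from the set of module maps over $\Phi$ to the set of homomorphisms $H\colon\pi\to\exp\ft^f_{g,\{1,z\}}$ such that
\begin{enumerate}[(1)]
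\item $H$ becomes trivial when $z$ is deleted, and $H^{\ell_1}=e^{t_{1z}+(2-2g)\theta_z}$;
\item equation \eqref{eq:P}, with the factors \eqref{eq:C}, holds for all generic loops.
\end{enumerate}
\end{Th}

\subsection{Proof of Theorem \ref{th:genus}}

For a module map, (1) follows from \eqref{eq:module}. So do the formulas \eqref{eq:values}, exactly as in Section \ref{sub:assoc}. Hence (2) follows from Theorem \ref{th:braid} and Lemma \ref{lem:image}.

Conversely, let $H$ satisfy (1) and (2). Let $\Pi_A$ be the groupoid of braids in $\Sigma$ with strands $A$ and end points on $R_1$. Its objects are the parenthesized orderings of $\{1\}\cup A$ which begin with $1$. Call a braid \emph{local} if it takes place in $D_1$. At an object of the form $(q\,a)$, let $\delta_a$ be the braid in which $a$ runs along $\delta\in\pi$ while the points of the word $q$ stay close to $z_1$. By induction on the Fadell--Neuwirth fibrations, local braids and the $\delta_a$ generate $\Pi_A$. We construct functors $Z_A\colon\Pi_A\to\exp\ft^f_{g,\{1\}\cup A}$ such that
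\begin{equation}\label{eq:ZA}
Z_A=Z_\Phi\ \text{ on local braids},\qquad Z_A(\delta_a)=H^\delta|_{1\to q,\ z\to\{a\}} .
\end{equation}
Such functors are unique. They are compatible with insertion into the strand $1$, as one checks on generators.

\medskip\noindent\emph{One or two strands.} For one strand, take $H$. For $A=\{z,w\}$, use the assignment \eqref{eq:values}. It sends $E(\gamma)$ to
\[
\Phi(t_{1z},t_{zw})^{-1}\,H^\gamma_{zw}\,e^{(\rot(\gamma)-1/2)t_{zw}}\,\Phi(t_{1z},t_{zw}).
\]
The relations \eqref{eq:E} hold, because $H^\gamma_{zw}$ commutes with $t_{zw}$ and $\rot(\gamma)-\frac12$ is additive. The relations \eqref{eq:braid} hold by (2). Theorem \ref{th:complete} thus gives a functor, which we extend to all parenthesizations using $Z_\Phi$. It agrees with $Z_\Phi$ on $\sigma_1,\sigma'_1$ and, by (1), on $(\ell_1)_z,(\ell_1)_w$. These generate the local braids, so \eqref{eq:ZA} holds.

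\medskip\noindent\emph{More strands.} Let $A=A'\sqcup\{w\}$. Forgetting $w$ has a section, given by inserting $(1w)$ into the strand $1$. On its image we define $Z_A$ as $Z_{A'}|_{1\to\{1,w\}}$. Let $F$ consist of the loops which become trivial when $w$ is forgotten. At an object $(q\,w)$, van Kampen's theorem presents $F$ as the amalgamated product of $\{\delta_w\}\cong\pi$ and the local loops of $w$, over the subgroup generated by $(\ell_1)_w$. By (1), the two prescriptions \eqref{eq:ZA} agree on $(\ell_1)_w$. So they define $Z_A$ on $F$ at such objects.

A local braid between two such objects is a product of a local element of $F$ and a braid of the points of $q$ alone. The latter commutes with $\delta_w$, and their values commute by locality. So $Z_A|_F$ extends to all objects, compatibly with conjugation by local braids.

To obtain a functor on the semidirect product, it remains to check compatibility with conjugation by $\delta_z$ for $z\in A'$. By locality, it suffices to do this at an object $((q\,w)z)$. There $F$ is generated by two subgroups. The first consists of the loops of $w$ inside the cluster $(q\,w)$. These commute with $\delta_z$, and their values commute by locality. The second is obtained from the corresponding group $F$ in $\Pi_{\{z,w\}}$ by inserting $q$ into the strand $1$. On this subgroup and on $\delta_z$, the map $Z_A$ equals $Z_{\{z,w\}}|_{1\to q}$, so compatibility follows from the case of two strands. This constructs $Z_A$.

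\medskip\noindent\emph{Insertion.} Framed braids in $\Sigma$ form the groupoid $\Pi_A\times\Z^A$. Extend $Z_A$ to it by the central elements $e^{\theta_a}$. The rule \eqref{eq:module} reduces to the doubling and the deletion of a strand, and we check these on generators. For local braids they are properties of $Z_\Phi$. For $\delta_a$ and a strand other than $a$ they follow from \eqref{eq:ZA}, and the deletion of $a$ follows from (1). For the doubling of $a$, represent $\delta$ by a generic loop $\gamma$. The last line of \eqref{eq:values} says that the doubled braid has value $H^\gamma_{zw}$ in the case of two strands. The general case follows by inserting $q$ into the strand $1$.

\medskip\noindent\emph{Filling the puncture.} Framed braids in $\Sigma$ at the objects $(1\,p)$ map onto $\PaB^f_g(A)$. By general position, the kernel is normally generated by small loops of one point around $z_1$, with constant framing. These are local, and their values become trivial when the index $1$ is deleted. So $Z_A|_{1\to\emptyset}$ descends to a module map $Z$. It gives back $H$, since by \eqref{eq:ZA} its value on $\delta_z$ at the object $(a\,z)$ is $H^\delta|_{1\to\{a\}}$.

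Finally, the images of the local braids and of the $\delta_a$ generate $\PaB^f_g(A)$. By \eqref{eq:module}, the values of any module map on them are determined by $\Phi$ and $H$. Hence $Z\mapsto H$ is injective. \qed

\end{document}
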